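\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\res}{\operatorname{res}}

\title{Nonlinear dispersion and integrability: equations of Rosenau-Hyman and Cooper-Shepard-Sodano type with an arbitrary symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence of formal symmetries for the equations
\[ u_t=D_x\big(f(u)+h(u)\,Lg(u)\big), \]
in which $f,g,h$ are analytic functions and $L$ is an even Fourier multiplier of any real order $\alpha>0$. For $L=-D_x^2$ this class contains the $K(m,n)$ and $CSS$ compacton equations. We prove that, when the dispersion is nonlinear and $L$ is not a differential operator, the integrable equations are exactly the modified intermediate long wave equation and its deep water limit. When $L$ is differential, its order must be two or four. As an application, we determine the integrable fractional $K(m,n)$ and $CSS$ equations with nonlinear dispersion of every order.
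\end{abstract}

\section{Introduction}

In Rosenau's terminology \cite{Ro}, a \emph{compacton} is a solitary wave which has compact support and recovers its shape after a collision. The first examples were found in \cite{RH}, within the $K(m,n)$ family
\begin{equation}\label{rh}
u_t+(u^m)_x+(u^n)_{xxx}=0 .
\end{equation}
Others belong to the Hamiltonian family of Cooper, Shepard and Sodano \cite{CSS}, which after a normalization of constants reads
\begin{equation}\label{css}
u_t+u^{l-2}u_x+D_x\big(u^pu_{xx}+\tfrac p2u^{p-1}u_x^2\big)=0 .
\end{equation}
In both families compactons are produced by nonlinear dispersion.

Hern\'andez Heredero, Euler, Euler and Reyes \cite{HEER} determined which of these equations have a formal symmetry. Apart from linear dispersion ($n=1$, $p=0$), they found eight equations \eqref{rh}, with $n=-2$ or $-\frac12$, and six equations \eqref{css}, with $p=-3$ or $-6$. None of them has compactons. Related results are in \cite{Vo} and in the recent account \cite{Hy}; for local equations of higher order see \cite{BM,MS}.

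All this work concerns differential equations. Many wave models have nonlocal dispersion, and some of them, such as the Benjamin-Ono (BO) and intermediate long wave (ILW) equations, are integrable. We ask whether nonlinear dispersion can be integrable for some other dispersion law. Thus we consider
\begin{equation}\label{main}
u_t=D_x\big(f(u)+h(u)\,Lg(u)\big),
\end{equation}
where the three functions and the symbol of $L$ are all unknown. For $L=-D_x^2$, Equation \eqref{rh} has $h=1$ and Equation \eqref{css} has $h=g'=u^{p/2}$. We call the dispersion \emph{nonlinear} if $h$ and $g'$ are not both constant.

Our main result is Theorem \ref{thm}. If the dispersion is nonlinear and $L$ is not differential, then \eqref{main} is integrable exactly when an affine change of $u$ and a scaling of $t$ bring it to the form
\begin{equation}\label{milw}
u_t=D_x\big(u\,L_\delta\log u+\tfrac12c_1u^2+c_0u\big),\qquad 0<\delta\le\infty .
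\end{equation}
Here $L_\delta$ has symbol $k\coth\delta k$, and $L_\infty$ has symbol $|k|$. In particular, no equation of $K(m,n)$ or $CSS$ type with nonlinear nonlocal dispersion is integrable, whatever its nonlinearities and its symbol.

The equations \eqref{milw} are known: they are the modified ILW and BO equations of \cite{SAK,Na}, see also \cite{SC,ABW}. What is new is that there are no others. The closest earlier classifications are those of Mikhailov and Novikov \cite{MN1,MN2}, from whom we take the use of formal symmetries with nonlocal coefficients in Fourier variables. They classified a six-parameter family of quadratic equations of BO type. They also characterized ILW among equations with nonlinearity $uu_x$ whose symbol approaches that of BO rapidly \cite[Proposition 6]{MN1}. In those equations the term of highest order is linear. We do not treat linear dispersion, and we do not list all the differential equations \eqref{main} of orders three and five.

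Section 2 defines integrability and computes the canonical densities that we need. Sections 3 and 4 deal with operators $L$ of order $\alpha>1$ and $\alpha\le1$, respectively. In Section 5 we construct a formal symmetry of \eqref{milw} and state the classification, and in Section 6 we apply it to fractional versions of \eqref{rh} and \eqref{css}.

\section{Formal symmetries and integrability}

We assume that $f,g,h$ are real analytic on an open interval on which $hg'\ne0$. The symbol $\ell(k)$ of $L$ is real, even, continuous, and smooth for $k\neq0$. The function $\omega(k)=k\ell(k)$ belongs to $C^1(\mathbb R)$, and there is a termwise differentiable expansion
\begin{equation}\label{symb}
\ell(k)\sim\sum_j\gamma_jk^{\alpha_j}\quad(k\to+\infty),\qquad \gamma_0\ne0,\quad\alpha:=\alpha_0>0 ,
\end{equation}
whose real exponents are finite in number or decrease to $-\infty$. Examples are $|k|^\alpha$, even polynomials, $k^2+\gamma|k|$, $\sqrt{1+k^2}$ and $k\coth\delta k$. Absorbing constants into $f$ and $h$, and reversing time if necessary, we take $\ell(0)=0$, $\gamma_0=1$ and $hg'>0$. We put $s=\alpha+1$.

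In the variable $z=g(u)$, Equation \eqref{main} becomes
\begin{equation}\label{zeq}
z_t=F:=a(z)\,Lz_x+b(z)\,z_xLz+c(z)\,z_x ,
\end{equation}
with $a=hg_u$, $b=h_u$ and $c=f_u$. From now on, primes on functions of $z$ mean $d/dz$. The dispersion is linear exactly when $a'\equiv b\equiv0$.

\subsection{Coefficients and operators}

Fix a value $z_0$ and let $v=z-z_0$. Let $\cA$ be the algebra of formal series
\[
X=\sum_{N\ge0}\frac1{N!}\int X_N(k_1,\dots,k_N)\,\hat v(k_1)\cdots\hat v(k_N)\,e^{iKx}\,dk,\qquad K=k_1+\dots+k_N ,
\]
whose kernels $X_N$ are symmetric, measurable and locally bounded, and are identified if they agree almost everywhere. It contains the analytic differential functions, and it is closed under every locally bounded Fourier multiplier.

We multiply both total derivatives by $-i$, which does not change \eqref{zeq}. We denote the results by $D$ and $D_t$, or by subscripts $x$ and $t$. Thus $D$ multiplies kernels by $K$, and $L=\ell(D)$. We define the quadratic element $J\in\cA$ by
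\[
DJ=z_xLz,\qquad J_2=\frac{k_1\ell(k_2)+k_2\ell(k_1)}{k_1+k_2} .
\]
Its kernel is locally bounded because $\omega\in C^1$.

A \emph{formal operator} is a series $\sum X^{(j)}D^{e_j}$ with coefficients in $\cA$ and real exponents decreasing to $-\infty$. Such series are multiplied by the Leibniz rule. The formal linearization of \eqref{zeq} is
\begin{gather*}
F_*=(aD+bz_x)\,\ell(D)+wD+w_0,\\
w=bLz+c,\qquad w_0=a'Lz_x+b'z_xLz+c'z_x .
\end{gather*}
In the first line $\ell(D)$ is replaced by its expansion \eqref{symb}, while $w$ and $w_0$ contain the true operator $L$. A change of dependent variable conjugates $D_t-F_*$ by a function, so the following definition, modelled on \cite{MSS,MN1}, does not depend on the use of $z$.

\begin{definition}\label{def}
Equation \eqref{main} is \emph{integrable} if, for every $z_0$, there is a formal operator $\Lambda$ of nonzero degree such that $D_t\Lambda=[F_*,\Lambda]$. It \emph{passes the finite test} if, for every $z_0$, there is one such that
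\begin{equation}\label{weak}
\deg\big(D_t\Lambda-[F_*,\Lambda]\big)<\deg\Lambda-2 .
\end{equation}
\end{definition}

\begin{remark}\label{sym}
For differential $L$, the usual autonomous formal symmetries satisfy this definition. More generally, let $G$ be a symmetry built from analytic functions of $u$, from $D$, and from locally bounded multipliers having expansions in powers as in \eqref{symb}. Linearize the symmetry condition and expand all multipliers at $+\infty$. This gives $D_tG_*-[F_*,G_*]=D_G(F_*)$, where $D_G$ is the derivative along $G$. The right hand side has degree at most $s$. So a single such symmetry with $\deg G_*>\alpha+3$ implies \eqref{weak}.
\end{remark}

\subsection{Conserved densities}

An element $X\in\cA$ is \emph{conserved}, with flux $Y\in\cA$, if $D_tX=DY$. A point of the hyperplane $K=0$ is \emph{generic} if no proper subsum of its coordinates vanishes. The \emph{mean} $\langle X\rangle$ is the collection of values of the kernels of $X$ at generic points. It vanishes on total derivatives and on terms $LY$, so a conserved density satisfies $\langle D_tX\rangle=0$.

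All kernels met below are continuous near generic points, except for terms $D^{-1}LY$ with $Y=z_t$ or $z_{tt}$. For these we average over $K$ and $-K$ before letting $K\to0$. The result is zero, because $\ell(K)/K$ is odd, $\ell(0)=0$, and the kernels of $Y$ are Lipschitz near generic points.

\begin{lemma}\label{zero}
If $\phi(z)z_xLz$ is conserved, then $\phi$ is constant. If $\phi(z)$ is conserved, then $C=(a\phi')'-b\phi'$ is constant, and the flux is $a\phi'Lz-CJ+\int c\phi'\,dz$.
\end{lemma}

\begin{proof}
The $N$th kernel of $\langle\phi z_xLz\rangle$ is $-\phi^{(N-2)}(z_0)\sum\omega(k_i)$. By \eqref{symb}, the sum does not vanish identically on $K=0$ when $N\ge3$. The derivation $D_t$ multiplies the lowest nonzero kernel by $a\sum\omega(k_i)$, which proves the first claim. The second follows from the same kernel formula and
$D_t\phi=D(a\phi'Lz+\int c\phi'\,dz)-Cz_xLz$.
\end{proof}

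We put
\begin{gather*}
\rho=a^{-1/s},\qquad A=(a\rho')'-b\rho',\qquad \mu=\rho^2\Big(b+\frac{a'}s\Big),\\
\kappa=-\frac{\alpha}{2s\rho a^2}\Big[\frac{\alpha-1}{12}\,a'^2+\Big(b-\frac{a'}2\Big)^2\Big].
\end{gather*}
Below, $\mu_1,\nu_1,V,V_1$ denote functions of $z$ whose form will not matter.

\begin{proposition}\label{dens}
Suppose that \eqref{zeq} passes the finite test.
\begin{enumerate}
\item $A$ is constant, and $\rho$ is conserved. Let $\sigma$ be its flux with zero constant term, and let $W=\rho w-\sigma$.
\item If $\alpha>1$, there is a conserved density $\kappa z_x^2+\mu_1Lz+\nu_1J+V$. For $\alpha=2$ we have $\mu_1=\mu$ and $\nu_1=A\rho$. For $\alpha>2$ we have $\mu_1=\nu_1=0$, and also $V=0$ if $\ell=|k|^\alpha$.
\item If $\alpha\le1$, there is a conserved density $E=\mu Lz+A\rho J+V$, and
\begin{equation}\label{odd}
2\rho b'+(s+2)b\rho'\ \text{ is constant.}
\end{equation}
\item If $\alpha\le1$ and $\sigma_E$ is the flux of $E$, there is a conserved density
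\begin{equation}\label{second}
\rho\Big[\Big(1-\frac\alpha2\Big)W^2+\sigma W-\sigma_E\Big]+\mu_1Lz+\nu_1J+V_1 ,
\end{equation}
to which $-2\kappa z_x^2$ must be added if $\alpha=1$. When $a\equiv b\equiv1$ we may take $E=W=w$ and $\mu_1=\nu_1=V_1=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the Riccati form of the canonical conservation laws, which goes back to \cite{CLL}.

\emph{The Riccati equation.} By \eqref{weak}, the leading coefficient of $\Lambda$ is a constant times $\rho^{-\deg\Lambda}$. Nonzero real powers of $\Lambda$ also satisfy \eqref{weak}, so we may assume that $\Lambda=\rho^{-1}D+\cdots$. Write each formal operator as $\sum X^{(e)}\Lambda^e$, and associate with it the series $\sum X^{(e)}\zeta^e$. Let $P$ and $Q$ be the series of $D$ and $F_*$. Left multiplication by $D$ becomes $D+P$, so
\begin{equation}\label{ric}
Q=a\,\omega[P]+bz_x\,\ell[P]+wP+w_0 .
\end{equation}
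Here each power $k^e$ in \eqref{symb} is replaced by $(D+P)^e(1)=P^e+\binom e2P^{e-2}P_x+\cdots$. Applying $D_t$ to the expansion of $D$ in powers of $\Lambda$ gives $D_tP=DQ+o(\zeta^{-1})$.

We replace $\Lambda$ by a series in $\Lambda$ with constant coefficients, so that the constant term of $Q$ becomes $\omega(\zeta)$. Then
\[
P=\sum_{r\ge0}P_r\zeta^{1-r},\qquad Q=\omega(\zeta)+\sum_{r\ge0}Q_r\zeta^{1-r},\qquad D_tP_r=DQ_r\quad(r\le2).
\]
Since $P_0=\rho$, Lemma \ref{zero} proves the first claim. It also shows that $\rho W$ equals $\mu Lz+A\rho J$ plus a function of $z$.

\emph{Weights and parity.} Give functions of $z$ weight $0$, give $D$ weight $1$, and give $w$ and $w_0$ weights $\alpha$ and $s$. Give the flux of a density of weight $r$ the weight $r+\alpha$. The coefficient of $\zeta^{s-r}$ in \eqref{ric} expresses $sP_r/\rho$ through $Q_{r-\alpha}$ and the preceding coefficients of $P$. By induction, $P_r$ has weight at most $r$, and its terms of weight exactly $r$ are those obtained with $\ell(\zeta)=\zeta^\alpha$.

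For $r<\min(1,\alpha)$, the density $P_r$ is a function of $z$, and Lemma \ref{zero} gives its flux. The reflection $k_i\mapsto-k_i$ anticommutes with $D$ and $D_t$, so the even and odd parts of $P_r$ are conserved separately. Odd terms have weight at least $1$. Consequently, the terms of lower weight are as follows, up to total derivatives.
\begin{itemize}
\item In $P_2$ for $1<\alpha<2$, and in the even part of $P_{2\alpha}$ for $\alpha\le1$, they have the form $\mu_1Lz+\nu_1J+V$.
\item In $P_2$ for $\alpha\ge2$, and in $P_\alpha$ for $\alpha\le1$, they are functions of $z$.
\item In the odd part of $P_s$ for $\alpha\le1$, there are none.
\end{itemize}
If $a\equiv b\equiv1$, then $\sigma=0$ and the recursion has constant coefficients. In this case the terms of weight below $2\alpha$ are constant multiples of $1$, $z_x$ and $w$, all of which are conserved.

\emph{Terms of highest weight.} Let $\partial=\rho^{-1}D$ and $\varrho=\partial\log\rho$. For integer $\alpha$,
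\[
(aD+bz_x)D^\alpha=\Big(\partial+\alpha\varrho+\frac ba\,\partial z\Big)\big(\partial+(\alpha-1)\varrho\big)\cdots(\partial+\varrho)\,\partial .
\]
Conjugation by $e^{\theta(z)}$, where $\theta'=(\alpha a'-2b)/(2sa)$, subtracts from the $s$ zeroth order terms their average. The result is $\partial^s+U\partial^{s-2}+\cdots$. Modulo the image of $\partial$, the element $-2U$ is the sum of the squared deviations from that average, namely
\[
\frac{\alpha(\alpha^2-1)}{12}\,\varrho^2+\frac\alpha s\Big(\frac s2\,\varrho+\frac ba\,\partial z\Big)^2 .
\]
Thus $\rho U=\kappa z_x^2$ modulo $D\cA$. The coefficients involved are rational in $\alpha$, so this holds for all $\alpha>0$.

Now put $P=\theta_x+\rho\tilde P$ and $Q=\theta_t+\sigma\tilde P+\tilde Q$. Up to weight $2$, Equation \eqref{ric} with $\ell(\zeta)=\zeta^\alpha$ becomes
\[
\tilde Q=\tilde P^s+\tbinom s2\tilde P^{s-2}\partial\tilde P+U\tilde P^{s-2}+W\tilde P+W_0,\qquad W_0=w_0-a\theta'Lz_x .
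\]
For $\alpha>1$ we read off $s\tilde P_2=-U$, or $-U-W$ if $\alpha=2$. This proves the second claim.

For $\alpha\le1$ we find $s\tilde P_\alpha=-W$, which gives $E$, and $s\tilde Q_\alpha=\sigma W-\sigma_E$. The even part of $s\tilde P_{2\alpha}$ is
$\tilde Q_\alpha-\frac{s\alpha}2\tilde P_\alpha^2-W\tilde P_\alpha$,
with the additional term $-U$ if $\alpha=1$. This gives \eqref{second}.

Finally, the odd part of $s\tilde P_s$ is $-W_0-\binom s2\partial\tilde P_\alpha$. Modulo $D\cA$ we have $\rho W_0=\phi\,z_xLz$, where
\[
\phi=\rho b'-\big(\rho(a'-a\theta')\big)'=\frac\alpha{2s}\big[2\rho b'+(s+2)b\rho'\big]+\frac{s+1}2A .
\]
Lemma \ref{zero} now yields \eqref{odd}.
\end{proof}

\subsection{The cubic identity}

Let $k_1+k_2+k_3=0$. We write $\ell_i=\ell(k_i)$, and similarly for other functions of $k$, and we put
\[
\Sigma=\sum\omega_i,\qquad\cL=\sum\ell_i,\qquad S_j=\sum k_i^j .
\]
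Functions of $z$ are evaluated at $z_0$, which is arbitrary. The quadratic kernel of $F$ at the two frequencies other than $k_i$ is
\[
\Phi_i=(a'-b)\Sigma-(a'-2b)\omega_i-k_i(b\cL+c') .
\]
Let $X$ be conserved. Subtracting a multiple of the conserved density $u$, we remove the linear part of $\langle X\rangle$. Let $\lambda(k)$ be the quadratic kernel of $\langle X\rangle$ at $(k,-k)$, and let $\chi$ be its cubic kernel. The cubic part of $\langle D_tX\rangle=0$ is
\begin{equation}\label{cubic}
a\chi\,\Sigma+\sum\lambda_i\Phi_i=0 .
\end{equation}
For $X=\kappa z_x^2+\mu Lz+\nu J+V$ with arbitrary coefficients we have, up to constants,
\[
\lambda=-2\kappa k^2+2\mu'\ell+\nu(\ell-k\ell'),\qquad
\chi=-\kappa'S_2+\mu''\cL+\nu'(\cL+\Sigma S_{-1}).
\]
Since $k_i^3=\frac12S_2k_i+\frac13S_3$, Equation \eqref{cubic} becomes
\begin{multline}\label{id}
-(a\kappa)'S_2\Sigma+\tfrac23\kappa(a'+b)S_3\cL+2\kappa c'S_3+\Gamma\cL\Sigma-2\mu'(a'-2b)\sum k_i\ell_i^2\\
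+a\nu'(\cL+\Sigma S_{-1})\Sigma+\nu\sum(\ell_i-k_i\ell_i')\Phi_i+C\Sigma=0 .
\end{multline}
Here $\Gamma=a\mu''+2(a'-2b)\mu'$, and $C$ is a number which vanishes if $\mu=\nu=V=0$.

We extract information from such identities in three ways.
\begin{description}
\item[(T1)] Replace $k_i$ by $\tau k_i$ and let $\tau\to\infty$. The terms of highest degree in $\tau$ then satisfy the identity by themselves, with $\ell=|k|^\alpha$ and $c=0$.
\item[(T2)] Put $k_3=k$ and $k_{1,2}=\pm\xi-k/2$, and let $\xi\to\infty$. The quantities $\ell_1$, $\ell_2$ and their derivatives expand in powers of $\xi$, with coefficients polynomial in $k$. We take the coefficient of $\xi^2$.
\item[(T3)] Suppose that $\ell$ is a finite sum of positive powers of $|k|$. Put $k_2=1$, and continue the identity analytically from $k_1>0$ to $k_1=-1$ through the upper half plane. Then $k_3\to0$ and $\ell_3\to0$, and each power $k_1^e$ tends to $e^{i\pi e}$. The only unbounded term in \eqref{id} is $a\nu'\Sigma^2/k_3$. Hence $\nu'=0$, unless $\Sigma\to0$.
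\end{description}

In the next two sections we assume that \eqref{zeq} has nonlinear dispersion and passes the finite test.

\section{Integrability for orders $\alpha>1$}

For $\alpha>1$, the bracket in $\kappa$ is a positive definite form in $(a',b)$. Therefore $\kappa\not\equiv0$.

\subsection{The case $\alpha\ne2$}

Put $C_1=(a\kappa)'$ and $C_2=\frac23\kappa(a'+b)$. Applying (T1) to \eqref{id} gives $C_1S_2\Sigma=C_2S_3\cL$ with $\ell=|k|^\alpha$. We let $k_3\to0$, and we also evaluate at $(1,1,-2)$. The results are
\begin{equation}\label{top}
sC_1=3C_2,\qquad (2^s-2)C_1=(2+2^\alpha)C_2 .
\end{equation}
Thus $C_1=C_2=0$, unless $\alpha$ is a zero of $(5-\alpha)2^\alpha-2\alpha-8$. The second derivative of this function vanishes once, so the function has at most three zeros. One of them lies in $(-4,0)$, and the others are $2$ and $4$.

Suppose that $\alpha=4$ and that $\ell$ is not a polynomial. Then (T2) shows that $(2C_1+3C_2)k\ell(k)$ is a polynomial. Hence $2C_1+3C_2=0$, and \eqref{top} again gives $C_1=C_2=0$.

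Now $C_1\equiv C_2\equiv0$ means that $b=-a'$ and that $a\kappa$ is a nonzero constant. Therefore $a'^2=Ca^{1-1/s}$ with $C\ne0$, and
\[
A=a\rho''+2a'\rho'=-\frac{3\alpha C}{2s^2}\,a^{-2/s} .
\]
This is not constant, which contradicts Proposition \ref{dens}.

\subsection{The case $\alpha=2$}

Suppose that $\ell$ is not a polynomial. When $\ell=k^2$ we have $Lz=z_{xx}$ and $J=z_x^2/2$. So the leading part of our density is equivalent to $\hat\kappa z_x^2$, where $\hat\kappa=\kappa-\mu'+A\rho/2$. By (T1), as in the first equation of \eqref{top},
\begin{equation}\label{e1}
3(a\hat\kappa)'=2\hat\kappa(a'+b).
\end{equation}
If $A=0$, the coefficient of $k\ell(k)$ in (T2) must vanish, which gives
\begin{equation}\label{e2}
2(a\kappa)'+2\kappa(a'+b)+\Gamma=0 .
\end{equation}

First let $\rho$ be constant, so that $A=0$, and scale $t$ to have $a=1$. Then $\kappa=-b^2/3$ and $\mu=b$. Equations \eqref{e1} and \eqref{e2} read
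\[
b''=\tfrac29b^3,\qquad b''=\tfrac{16}3bb'+\tfrac23b^3 .
\]
Since $b\not\equiv0$, we get $b'=-b^2/12$. But then $b''=b^3/72$, a contradiction.

We may therefore work on an interval where $\rho'\neq0$. Let a dot denote $\rho\,d/d\rho$, and put
\[
\beta=\frac{b\rho}{a\rho'},\qquad R=\frac{\rho'^2}{\rho^4},\qquad \Pi=1+\beta+\frac{\beta^2}3>0,\qquad M=\dot\beta+\beta^2-1 .
\]
The definitions of $A$, $\kappa$ and $\mu$ give
\[
\dot R=2(1+\beta)R+2A,\qquad \kappa=-\rho R\Pi,\qquad \mu'=\rho\big[RM+A(\beta-1)\big],
\]
and \eqref{e1} becomes $\dot{\hat\kappa}=(1+\frac23\beta)\hat\kappa$. There are three cases.

\smallskip\noindent
\textbf{Case 1:} $A\ne0$ and $b\not\equiv3a'$. Choose $z_0$ with $b\ne3a'$. In (T2), the derivative $\ell'(k)$ occurs only in $-A\rho\,k\ell'(k)\Phi_3$, and
\[
\Phi_3=-(3a'-b)k\xi^2+o(\xi^2).
\]
The terms containing $\ell(k)^2$ are bounded as $\xi\to\infty$. The terms linear in $\ell(k)$ contribute a constant multiple of $k\ell(k)$, and the remaining ones contribute an odd polynomial. Hence $k\ell'-e\ell$ is an even polynomial for some number $e$.

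Logarithms are excluded by \eqref{symb}. Since $\ell$ is continuous and is not a polynomial, it follows that $\ell=k^2+\gamma|k|^e$ with $\gamma\neq0$ and $0<e<2$. In (T3) we then have $\Sigma\to\gamma(1-e^{i\pi e})\ne0$. Thus $A\rho'=0$, a contradiction.

\smallskip\noindent
\textbf{Case 2:} $A\ne0$ and $b\equiv3a'$. Then $\beta=-9$ and $R=A/8+C\rho^{-16}$, so
\[
\hat\kappa=-\tfrac{15}8A\rho-99C\rho^{-15}.
\]
But \eqref{e1} requires $\hat\kappa$ to be a multiple of $\rho^{-5}$.

\smallskip\noindent
\textbf{Case 3:} $A=0$. Equations \eqref{e1} and \eqref{e2} become
\begin{gather}
\dot\Pi+\dot M+\tfrac23(3+2\beta)(\Pi+M)=0,\label{e3}\\
\dot M-(3+2\beta)M=2\dot\Pi+6(\beta-1)\Pi .\nonumber
\end{gather}
Eliminating $\dot M$, we obtain
\begin{equation}\label{e4}
(3+2\beta)(8\dot\beta+5\beta^2-5)=(12-22\beta)\Pi .
\end{equation}
If $\beta$ is not constant, then $\dot\beta$ is a rational function of $\beta$ with a simple pole at $-\frac32$. Equation \eqref{e3} is then an identity between rational functions, in which only $\dot M$ has a triple pole. This is impossible.

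If $\beta$ is constant, then \eqref{e3} gives $\beta=0$, $-\frac34$ or $-\frac32$. For these values the left hand side of \eqref{e4} is at most zero, and the right hand side is positive.

\medskip
We have proved the following.

\begin{proposition}\label{high}
If $\alpha>1$, and \eqref{main} has nonlinear dispersion and passes the finite test, then $L$ is a differential operator of order $2$ or $4$.
\end{proposition}

\section{Integrability for orders $\alpha\le1$}

Put $\varepsilon=e^{i\pi\alpha}$, and consider \eqref{id} for the density $E$. We apply (T1) and then (T3). Since $\Sigma\to1-\varepsilon\ne0$, we get $A\rho'\equiv0$. By the definition of $A$, this implies $A=0$. What remains of the leading part is
\[
\Gamma\cL\Sigma=2\mu'(a'-2b)\sum k_i\ell_i^2,\qquad\ell=|k|^\alpha .
\]
The real limit $k_3\to0$ gives $s\Gamma=(2\alpha+1)\mu'(a'-2b)$. For $\alpha<1$, both $\cL\Sigma$ and $\sum k_i\ell_i^2$ tend to $1-\varepsilon^2\neq0$ in (T3), so that also $\Gamma=2\mu'(a'-2b)$. Therefore
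\begin{equation}\label{mu}
\mu'(a'-2b)=0\quad(\alpha<1),\qquad 2a\mu''+(a'-2b)\mu'=0\quad(\alpha=1).
\end{equation}

If $\rho$ is constant, we take $a=1$, so that $\mu=b$. By \eqref{odd}, $b'$ is constant, and then \eqref{mu} gives $bb'=0$. Thus $b$ is a nonzero constant, and after scaling $z$ we have
\begin{equation}\label{fam2}
z_t=Lz_x+z_xLz+c(z)z_x .
\end{equation}

Suppose that $\rho$ is not constant. Since $0=A=h\rho_{uu}/g_u$, an affine change of $u$ gives $\rho=u$. Then $a=u^{-s}$, $d/dz=hu^s\,d/du$ and $\mu=u(uh_u-h)$. Condition \eqref{odd} says that
\begin{equation}\label{odd2}
hu^s\big(2uh_{uu}+(s+2)h_u\big)\ \text{ is constant.}
\end{equation}
For $\alpha<1$, the alternative $\mu'=0$ in \eqref{mu} gives $h=C_1u+C_2/u$. The expression \eqref{odd2} is then
\[
u^s(C_1u+C_2/u)\big((s+2)C_1+(2-s)C_2u^{-2}\big),
\]
which is not constant because $1<s<2$. So $a'=2b$, that is, $h$ is a multiple of $u^{-s/2}$.

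For $\alpha=1$, Equation \eqref{mu} integrates to $\mu_u=C/u$. Hence $uh=C_1u^2+C_2+C_3\log u$. Condition \eqref{odd2} says that $uh\cdot(2C_1u-C_3/u)$ is constant, which forces $C_1=C_3=0$. In both cases, after scaling $z$, we arrive at
\begin{equation}\label{fam1}
z_t=h\,D(hLz)+cz_x,\qquad h=g_u=u^{-s/2}.
\end{equation}
We examine \eqref{fam1} and \eqref{fam2} by means of the density \eqref{second}.

\subsection{The equations \eqref{fam1}}

Up to functions of $z$, we have $\sigma=hLz$ and $W=-(1+\frac s2)hLz$. Moreover $\kappa=0$ when $\alpha=1$, and $\mu=-(1+\frac s2)u^{1-s/2}$ has the constant derivative $\mu'=s^2/4-1$. By (T1) we may take $\ell=|k|^\alpha$ and $c=0$, and discard all terms of lower weight. Differentiating $E=\mu Lz$, we find
\[
\sigma_E=\mu(z_0)\,D^{-1}Lz_t+\mu'(hLz)^2+\mu'D^{-1}(vLz_t-z_tLv).
\]

\noindent\textbf{Case 1:} $\alpha<1$. The quadratic kernel of \eqref{second} is a multiple of $\ell^2$. Its cubic kernel $\chi$ contains
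\[
-a\rho'\mu'\,\frac{(\ell_2-\ell_1)(\omega_2-\omega_1)}{k_1+k_2}.
\]
This term comes from the linear part of $\rho$ and the quadratic part of the last term of $\sigma_E$. Under the continuation (T3), its numerator tends to $1-\varepsilon^2\ne0$, so it has a simple pole.

All other terms of $\chi$ are bounded in this limit, except multiples of $\ell_3\Phi_3/k_3$ and $\ell_3'\Phi_3$, which are $O(|k_3|^{\alpha-1})$. Since $\rho'\mu'\ne0$ and $\Sigma\to1-\varepsilon$, the pole cannot cancel in \eqref{cubic}. This is a contradiction.

\smallskip\noindent
\textbf{Case 2:} $\alpha=1$. Now $z=\log u$, and the leading part of \eqref{second} is $2uHz_t$, where $H=D^{-1}L$ has symbol $\operatorname{sign}k$. We show that the quartic kernel of its time derivative does not vanish at $(1,1,1,-3)$. By scaling, we may assume that $z_0=0$.

Put $z=\phi+\psi$, where $\phi$ carries positive frequencies and $\psi$ one negative frequency. We keep the terms that are linear in $\psi$ and have total frequency zero. Every proper subsum containing the frequency of $\psi$ is then negative. With $y=e^{-\phi}$, Equation \eqref{fam1} gives
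\[
y_t=y^2y_{xx},\qquad\psi_t=2yy_{xx}\psi-y^2\psi_{xx},\qquad Hu=\frac1y-1-\frac\psi y .
\]
Therefore
\[
\langle uHz_t\rangle=-\langle z_tHu\rangle=-2\langle\psi\,Y\rangle,\qquad Y=y_{xx}+y_x^2 .
\]
The time derivative of $\langle\psi Y\rangle$ is the mean of $\psi$ times
\[
Y_t+2yy_{xx}Y-(y^2Y)_{xx}=2y(1-y)y_{xx}^2-4yy_x^2y_{xx}-2y_x^4 .
\]
The part of this expression that is cubic in $\phi$ is $2\phi\phi_{xx}^2+4\phi_x^2\phi_{xx}$. It equals $6\phi^3$ when $\phi$ has frequency $1$. So \eqref{second} is not conserved, and \eqref{fam1} is excluded in this case too.

\subsection{The equations \eqref{fam2}}

Here $E=w=Lz+c$ is conserved and $\langle D_tLz\rangle=0$. As in Lemma \ref{zero}, it follows that $c'-c''$ is a constant $c_2$. Thus $c=c_1e^z+c_2z+c_3$. Since $z_t=D(Lz+J+\int c\,dz)$, we find, up to a constant,
\[
\sigma_E=L\Big(Lz+J+\int c\,dz\Big)+c'Lz+\tfrac12c^2+c_2J .
\]
With $a=b=1$, the identity \eqref{cubic} can be written as
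\begin{equation}\label{cub2}
\chi\Sigma+\sum_{\rm cyclic}k_3(\ell_1\lambda_2+\ell_2\lambda_1)=c'\sum k_i\lambda_i .
\end{equation}

If $\alpha<1$, the leading part of \eqref{second} has $\lambda=(2-\alpha)\ell^2$ and $\chi=0$. Then (T1) gives $\cL\sum_{\rm cyclic}k_3\ell_1\ell_2=0$ for $\ell=|k|^\alpha$. This is false at $(1,1,-2)$.

Therefore $\alpha=1$. Since $\kappa=-\frac14$, the density is $\frac12w^2+\frac12z_x^2-\sigma_E$. Up to a constant, it has the same mean as
\[
\tfrac12(Lz)^2+\tfrac12z_x^2+c_2zLz-c_2J .
\]
Hence, without any approximation,
\[
\chi=0,\qquad\lambda=\ell^2-k^2+c_2\omega'(k).
\]
Note that $\lambda$ is continuous and $\lambda(0)=0$. We divide \eqref{cub2} by $k_3$ and let $k_3\to0$ with $k_1=k>0$. This gives
\[
2\ell\lambda=-c'\,\frac{d}{dk}(k\lambda).
\]

Suppose that $c'(z_0)\ne0$ for some $z_0$. Because $\ell(0)=0$, a nonzero solution of this equation satisfies $|k\lambda|\ge k^{1/2}$ for small $k$. This contradicts $\lambda(0)=0$, so $\lambda\equiv0$. If instead $c'\equiv0$, then $c_2=0$ and $\ell(\ell^2-k^2)=0$. Continuity and \eqref{symb} give $\ell=|k|$, and again $\lambda\equiv0$.

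It remains to solve $\lambda=0$. If $c_2=0$, then $\ell=|k|$. Otherwise $T=(\ell+c_2)/k$ satisfies
\[
c_2\,\frac{dT}{dk}=1-T^2\qquad(k>0).
\]
Since $T$ is unbounded at $0$ and tends to $1$ at infinity, we get $T=\coth\delta k$ with $\delta=1/c_2>0$. In both cases $L+c_2=L_\delta$, and $u=e^z$ satisfies \eqref{milw}.

\begin{proposition}\label{low}
If $\alpha\le1$, and \eqref{main} has nonlinear dispersion and passes the finite test, then an affine change of $u$ and a scaling of $t$ bring it to the form \eqref{milw}.
\end{proposition}

\section{Integrability and formal recursion operators}

We now check that \eqref{milw} satisfies Definition \ref{def} for all $c_0$, $c_1$ and $\delta$. We use the Miura map and the Lax pair of \cite{SAK,Na}, and we treat the latter by formal operators as in \cite{LR}.

In this section $L=L_\delta$ and $L_\pm=L\pm D$. The term $c_0u$ adds $c_0D$ to both $D_t$ and $F_*$, so we may omit it. Let
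\[
\cP=\{(C+L_+X,\;C+L_-X):\ C\in\mathbb C,\ X\in\cA\}.
\]
This is a subalgebra of $\cA\times\cA$, closed under $D$ and $D_t$. Indeed, for finite $\delta$ it is the graph of the automorphism $e^{2\delta D}$. For $\delta=\infty$ it consists of the pairs with a common constant term whose other kernels are locally $O(K)$ and are supported in $K>0$ and $K<0$, respectively. The two members of a pair differ by $2DX$, and they are equal only if they are constant.

Put $u=e^z$, $\theta^\pm=\frac12L_\pm z$ and $q=\theta^-+\frac12c_1u$. We have
\[
z_t=Lz_x+(\theta^+)^2-(\theta^-)^2+c_1u_x,\qquad F_*=D^2+2\theta^+D+c_1D\circ u .
\]
The pair $\big((\theta^+)^2,(\theta^-)^2\big)$ lies in $\cP$, so $\frac12L_-\big((\theta^+)^2-(\theta^-)^2\big)=D(\theta^-)^2$. Using this identity and $uLz=2u\theta^-+u_x$, we obtain
\begin{equation}\label{miura}
q_t=D(Lq+q^2),\qquad u\circ(D_t-F_*)\circ u^{-1}=D_t-D^2-2D\circ q .
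\end{equation}
For $\cM=D-q$ and $B^\pm=D^2+L_\pm(q)$, the first of these equations is equivalent to $D_t\cM=B^+\cM-\cM B^-$.

We construct operators $\Lambda^\pm=D+O(D^{-1})$, whose pairs of coefficients lie in $\cP$, such that $\Lambda^+\cM=\cM\Lambda^-$. We start from $\Lambda^\pm=D$. Suppose that at some stage
\[
\cM\Lambda^-\cM^{-1}-\Lambda^+=YD^{-j}+\cdots,\qquad j\ge1 .
\]
Taking $j$th powers and then coefficients of $D^{-1}$, we get
\[
jY=\res\big(\cM(\Lambda^-)^j\cM^{-1}\big)-\res(\Lambda^+)^j .
\]
The residue of a commutator is a total derivative \cite{Ad}. Also, the residues of $(\Lambda^\pm)^j$ form a pair in $\cP$. Hence $Y=2DX$ for some $X\in\cA$. Adding $L_\pm(X)D^{-j}$ to $\Lambda^\pm$ removes the term $YD^{-j}$, and the induction continues.

The operators $Z^\pm=D_t\Lambda^\pm-[B^\pm,\Lambda^\pm]$ satisfy $Z^+\cM=\cM Z^-$. Their coefficients form pairs in $\cP$ and have no constant terms. If they were nonzero, their leading coefficients would be equal, hence constant, hence zero. So $Z^\pm=0$.

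By \eqref{miura}, the substitution $D\mapsto D+q$, $D_t\mapsto D_t+Lq+q^2$ is an automorphism. It takes $D_t-B^-$ to $D_t-D^2-2qD$. Let $\hat\Lambda$ be the image of $\Lambda^-$. Then
\[
\Lambda=u^{-1}D\circ\hat\Lambda\circ D^{-1}\circ u
\]
commutes with $D_t-F_*$, as required. Together with Propositions \ref{high} and \ref{low}, this proves our classification.

\begin{theorem}\label{thm}
Let $f,g,h$ and $L$ be as in Section 2, and suppose that \eqref{main} has nonlinear dispersion.
\begin{enumerate}
\item If $L$ is not a differential operator, the following are equivalent:
\begin{enumerate}
\item the equation is integrable;
\item it passes the finite test \eqref{weak};
\item up to an affine change of $u$ and a scaling of $t$, it is one of the modified ILW or modified BO equations \eqref{milw}.
\end{enumerate}
\item If $L$ is a differential operator and the equation passes the finite test, then $L$ has order $2$ or $4$.
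\end{enumerate}
\end{theorem}

\begin{remark}
By Remark \ref{sym}, the equations excluded by the theorem have no symmetry of order greater than $\alpha+3$ of the kind described there. Also, $hg_u$ is constant in \eqref{milw}. Thus the degenerate dispersion which produces the compactons of \eqref{rh} and \eqref{css} does not occur in any integrable nonlocal equation \eqref{main}.
\end{remark}

\section{The fractional Rosenau-Hyman and Cooper-Shepard-Sodano equations}

Let $L$ have symbol $|k|^\alpha$. For $u>0$, and with the ordinary derivatives, consider
\begin{align}
u_t+(u^m)_x&=D_xL(u^n),&&n\ne0,1,\label{frh}\\
u_t+u^{l-2}u_x&=D_x\big(u^{p/2}Lg(u)\big),&&g_u=u^{p/2},\quad p\ne0 .\label{fcss}
\end{align}
For $\alpha=2$ these are \eqref{rh} and \eqref{css}, which are classified in \cite{HEER}. They have $b=\vartheta a'$ with $\vartheta=0$ and $\vartheta=\frac12$, respectively. Equation \eqref{milw} has $a'=0$ and $b\ne0$, so it belongs to neither family. By Theorem \ref{thm}, the only other order to consider is $\alpha=4$.

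For $\alpha=4$, the density of Proposition \ref{dens} is $\kappa z_x^2$. The part of degree three in \eqref{id} gives $c'=0$, that is, $m\in\{0,1\}$ or $l=2$. Since $a\kappa$ is a constant multiple of $a^{-4/5}a'^2$, the first equation of \eqref{top} becomes
\[
\frac{aa''}{a'^2}=\frac{3+\vartheta}5 .
\]
The left hand side equals $1/(1-n)$ for \eqref{frh} and $(p-2)/(2p)$ for \eqref{fcss}. Hence $n=-\frac23$ or $p=-5$. Up to a Galilean change of frame and a scaling of $t$, the equations are
\[
u_t=D_x^5\big(u^{-2/3}\big),\qquad u_t=D_x\big(u^{-5/2}D_x^4(u^{-3/2})\big).
\]
Both are known to have recursion operators. For the first, see \cite{KD,DP}. In the variable $y=1/u$, the second is a constant multiple of the flow $y_t=y^3D_x^3(y^2y_{xx}-\frac12yy_x^2)$. This is the fifth order member of the Harry Dym hierarchy, whose recursion operator is $y^3D_x^3\circ y\,D_x^{-1}\circ y^{-2}$; see, for instance, \cite{AdV}. We summarize.

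\begin{theorem}
Let $\alpha>0$ and $\alpha\ne2$.
\begin{enumerate}
\item Equation \eqref{frh} is integrable if and only if $\alpha=4$, $n=-\frac23$ and $m\in\{0,1\}$.
\item Equation \eqref{fcss} is integrable if and only if $\alpha=4$, $p=-5$ and $l=2$.
\end{enumerate}
\end{theorem}

\end{document}
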